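\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F_2}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[A short proof for an explicit limit variety]{A short proof that the Gao--Zhou variety of groups is a limit variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhou exhibited a countable group \(G_*=N(R)\rtimes A\) that generates a
limit variety contained in \(\mathfrak B_4\mathfrak B_2\). We give a shorter proof
of their theorem, which uses only elementary group theory and Higman's lemma.
One collection formula shows both that proper subvarieties satisfy a commutator
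identity of a fixed shape and that the identities
\([x_1^4,[x_1,x_2^2,\ldots,x_n^2]]=1\) of \(G_*\) do not follow from its identities in
fewer than \(n\) variables, for \(n\ge5\). One leading-term argument supplies all the
chain conditions. The finite basis theorems of Gupta and Krasilnikov, for groups
and for bigroups, are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
A \emph{limit variety} of groups is a variety that cannot be defined by finitely many identities, although each of its proper subvarieties can. A variety is called \emph{Specht} when it and all its subvarieties are finitely based. By Zorn's lemma, a variety that is not Specht contains a limit variety, but this gives no description of one.

Gao and Zhou \cite{GZ} found an explicit example, the variety $\U$ generated by a group $G_*$ of exponent dividing eight. Their proof builds on three earlier works: a finite basis theorem of Gupta and Krasilnikov for certain abelian-by-nilpotent groups \cite{GK99}, the same authors' limit variety of bigroups together with the groups that witness its lack of a finite basis \cite{GK01}, and a commutator calculation of Krasilnikov \cite{K03}. Gao and Ren \cite{GR} have since constructed limit varieties of exponent $p^2$ for odd primes $p$.

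Here we reprove the theorem of Gao and Zhou, which is Theorem~\ref{main} below, without using any result of these papers. Our one external tool is Higman's lemma \cite{Higman}. As in \cite{GZ}, we show that each proper subvariety of $\U$ lies in one of a sequence of Specht varieties $\W_k$, and that $\U$ has no finite basis. There are three simplifications.

First, we order spanning elements of the free group of $\W_k$ by the \emph{set} of generators occurring in their commutator entries. No expansion of commutators and no lifting of substitutions is then required, and the argument also covers the quotient for which \cite{GZ} quotes \cite{GK99}. Second, a collection formula (Lemma~\ref{collect}) shows directly that the identities of $\U$ in fewer than $n$ variables hold in a certain group $H_n$, whose construction takes half a page. This replaces the bigroup theory. Third, $H_n$ is separated from $\U$ by the identity
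\[
[x_1^4,[x_1,x_2^2,\ldots,x_n^2]]=1,
\]
which can be evaluated in a few lines. This replaces the calculation of \cite{K03}.

Several ideas are inherited. The algebra $R$, the word $r$ and the commutators $[z^{s_1\cdots s_n},z]$ come from \cite{GK01}, and $H_n$ is modelled on the groups of \cite{GK01,K03} as they are described in \cite[Section~6]{GZ}. Proving chain conditions by well-quasi-ordering leading terms is the method of Cohen \cite{Cohen}. From \cite{GZ} we take the shape of the identities of $\W_k$, the change of generators in Lemma~\ref{ring}, the substitution $x_j\mapsto x_ix_j$ at a pivot, and the polarization and the endomorphisms used in Section~\ref{sec:proper}. The paper \cite{GR} works, as we do, with the verbal subgroup of a class-two variety of finite exponent, and uses a related colexicographic order.

Section~\ref{sec:construction} recalls the construction. Section~\ref{sec:ambient} shows that the $\W_k$ are Specht, and Section~\ref{sec:split} proves the collection formula. Section~\ref{sec:proper} applies it to proper subvarieties and Section~\ref{sec:nonfinite} to $\U$ itself. The theorem is assembled in Section~\ref{sec:mainproof}.

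\section{The algebra and the generating group}\label{sec:construction}
We use $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. The subgroup of $G$ generated by $m$th powers is $G^m$. The variety of groups of exponent dividing $n$ is $\mathfrak B_n$, and $\mathfrak B_4\mathfrak B_2$ consists of the groups $G$ with $G^2\in\mathfrak B_4$. Elementary abelian $2$-groups are often written additively.

Let $\D$ be the variety of groups of class at most two and exponent dividing four. Its verbal subgroup $D(G)$ is generated by the values in $G$ of the word
\[
\delta=[x_1,x_2,x_3]x_4^4.
\]
Let $A$ be the free group of $\D$ on $a_1,a_2,\ldots$, and put $A_m=\langle a_1,\ldots,a_m\rangle$. Let $\Omega$ consist of $x_1^4$, $[x_1,x_2]^2$ and $[x_1,x_2,x_3]$, each regarded as a word in three variables.

\begin{lemma}\label{freeD}
If $X$ generates $G$, then $D(G)$ is the normal closure of the values of the words of $\Omega$ on $X$. The subgroup $A^2$ is central and elementary abelian, with basis $a_i^2$, $[a_i,a_j]$ $(i<j)$, and the $a_i$ form a basis of $A/A^2$.
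\end{lemma}
\begin{proof}
In class two, commutators are bimultiplicative and $(gh)^4=g^4h^4[h,g]^6$. Hence the words of $\Omega$ are identities of $\D$, and a group in which they vanish on a generating set lies in $\D$. In $A$ we get $[g^2,h]=[g,h]^2=1$, and collection shows that the listed elements span. They are independent, as one sees by mapping one generator onto a cyclic group of order four, or two generators onto the dihedral group of order eight, and the others to $1$.
\end{proof}

For $g,h\in A$ consider the central elements
\[
s(g)=1+g^2,\qquad t(g,h)=g^2+h^2+g^2h^2+[g,h]=1+[g,h]+s(g)s(h)
\]
of $\F[A]$. Both have square zero. Let $T$ be the ideal generated by all $t(g,h)$, and put $R=\F[A]/T$. Endomorphisms of $A$ preserve $T$ and so act on $R$. Inversion in $A$ extends to an anti-automorphism $\mu$ of $\F[A]$, which fixes each $t(g,h)$ and so also acts on $R$. Write $R_m$ for the image of $\F[A_m]$.

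Put $s_i=s(a_i)$, and put $t_\pi=t(a_i,a_j)$ for a pair $\pi=\{i<j\}$. For finite sets $S,I$ of indices and $L$ of pairs, let $a^S$ be the product of the $a_i$, $i\in S$, in increasing order, and let $s_I=\prod_{i\in I}s_i$ and $t_L=\prod_{\pi\in L}t_\pi$. Let $\mathscr S\subseteq R$ be the span of the $s_I$.

\begin{lemma}\label{ring}
\begin{enumerate}
\item The elements $t_La^Ss_I$ form a basis of $\F[A]$, and those with $L\ne\emptyset$ form a basis of $T$. Thus the monomials $a^Ss_I$ form a basis of $R$. The same holds for $\F[A_m]$, $T\cap\F[A_m]$ and $R_m$, with all indices at most $m$.
\item In $R$ we have $s(gh)=s(g)+s(h)$ and $[g,h]=1+s(g)s(h)$.
\item The natural map $A\to R$ is injective.
\item In $R=\bigoplus_Sa^S\mathscr S$, every element $e+\mu(e)$ has zero component in $\mathscr S$. Every $\mu$-fixed element of $R_m$ has the form $p+e+\mu(e)$ with $p\in\mathscr S\cap R_m$ and $e\in R_m$.
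\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{freeD}, $\F[A]=\bigoplus_Sa^S\F[A^2]$, and $\F[A^2]$ is the commutative algebra on the $s_i$ and the $1+[a_i,a_j]$, subject only to their squares being zero. Adding $s_is_j$ to $1+[a_i,a_j]$, for all $i<j$, is an invertible change of such generators. So the $t_La^Ss_I$ form a basis, and those with $L\ne\emptyset$ span the ideal $T_0$ generated by the $t_\pi$.

Work modulo $T_0$. Let $\ell$ be the homomorphism from $A$ to the additive span of the $s_i$ with $\ell(a_i)=s_i$. Since $\ell(g)^2=0$, the map $(g,h)\mapsto1+\ell(g)\ell(h)$ is bimultiplicative. It agrees with $[g,h]$ on generators, hence everywhere. Induction on length now gives $g^2=1+\ell(g)$, because
\[
(gh)^2=g^2h^2[h,g]=(1+\ell(g))(1+\ell(h))(1+\ell(g)\ell(h))=1+\ell(gh).
\]
Thus $s=\ell$ and $t(g,h)=0$ modulo $T_0$. Hence $T=T_0$, and (1) and (2) follow.

An element of $A$ mapping to $1$ lies in $A^2$ by (1). Its image has the form $\prod(1+s_i)^{\epsilon_i}\prod_{i<j}(1+s_is_j)^{\epsilon_{ij}}$. The linear terms force $\epsilon_i=0$, and then the quadratic terms force $\epsilon_{ij}=0$. This proves (3).

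Finally $g^{-1}=g(1+s(g))$, so for $p\in\mathscr S$ we have
\[
a^Sp+\mu(a^Sp)=a^Ss(a^S)p,\qquad s(a^S)=\textstyle\sum_{i\in S}s_i.
\]
This is zero when $S=\emptyset$. When $\emptyset\ne S\subseteq\{1,\ldots,m\}$, the sum $s(a^S)$ can replace one $s_i$ as a square-zero generator of $\mathscr S\cap R_m$. In that algebra $s(a^S)p=0$ therefore implies $p=s(a^S)p'$, and then $a^Sp=a^Sp'+\mu(a^Sp')$. This proves (4).
\end{proof}

Let $N(R)$ be the set $R^3$ with the product
\[
(u,v,c)(u',v',c')=(u+u',\,v+v',\,c+c'+u\mu(v')).
\]
The term $u\mu(v')$ is bilinear, so $N(R)$ is a group. This term is unchanged when $u$ and $v'$ are multiplied on the right by the same $g\in A$, so $A$ acts by $(u,v,c)^g=(ug,vg,c)$. Put
\[
G_*=N(R)\rtimes A,\qquad \U=\var(G_*).
\]
The subgroup $Z_*=\{(0,0,c):c\in R\}$ is central in $G_*$, and we identify it with the additive group of $R$. Then $N(R)/Z_*$ is the right $R$-module $R\oplus R$, and
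\begin{equation}\label{heis}
(u,v,c)^2=u\mu(v),\qquad [(u,v,c),(u',v',c')]=u\mu(v')+u'\mu(v).
\end{equation}

\section{Ambient varieties with the Specht property}\label{sec:ambient}
\subsection{Defining identities}
Put $r(z;g,h)=z^{g^2}z^{h^2}z^{g^2h^2}z^{[g,h]}$. Let $d,d'$ be copies of $\delta$ whose variables are disjoint from each other and from all other variables in use. Let $\W$ be the variety defined by
\begin{equation}\label{laws}
d^4=1,\qquad [d^2,y]=1,\qquad [d,d',y]=1,\qquad [r(d;y_1,y_2),y]=1.
\end{equation}
For $k\ge0$, let $\W_k$ be the subvariety of $\W$ defined by $b_k=1$, where
\[
b_k=[d,y_1^2,\ldots,y_k^2,d'].
\]
We have $\U\subseteq\W$. Indeed $D(G_*)\le N(R)$, so the values of $d^2$, $[d,d']$ and $r(d;y_1,y_2)$ lie in $Z_*$; for the last word, this is because $T$ annihilates $N(R)/Z_*$.

\begin{lemma}\label{structure}
Let $G\in\W$ and $D=D(G)$, and let $Y$ be generated by $D^2$ and the values of $r(d;y_1,y_2)$. Then $Y$ is central, and $D^2/D'$ and $D'$ are elementary abelian. Each homomorphism $A\to G/D$ makes $M=D/Y$ a right $R$-module, and commutation induces a bilinear map $\langle\ ,\ \rangle:M\times M\to D'$ with
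\begin{equation}\label{balance}
\langle me,m'\rangle=\langle m,m'\mu(e)\rangle\qquad(e\in R).
\end{equation}
\end{lemma}
\begin{proof}
The commutators of pairs of values of $\delta$ are central, so they generate $D'$. They satisfy $[d,d']^2=[d^2,d']=1$. The subgroup $D^2$ is generated by $D'$ and the values of $d^2$, so the first two assertions follow from \eqref{laws}. In the $\F[G/D]$-module $D/D^2$, the element $r(d;g,h)$ represents $d\,t(g,h)$. Hence $T$ annihilates $M$. The pairing is well defined and bilinear because $Y$ is central. Its values are central, so $\langle mg,m'g\rangle=\langle m,m'\rangle$ for $g\in A$, which gives \eqref{balance}.
\end{proof}

\subsection{Spanning terms}
Let $F$ be the free group of $\W_k$ on $x_1,x_2,\ldots$, with $D$, $Y$, $M$ as above. Since $\D\subseteq\W_k$, we may identify $F/D$ with $A$ by $x_i\mapsto a_i$. The verbal subgroup $K_\nu$ of $b_\nu$ in $F$ is spanned by the elements
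\[
\langle m\,s(g_1)\cdots s(g_\nu),m'\rangle\qquad(m,m'\in M,\ g_i\in A).
\]
We obtain a finite series of fully invariant subgroups with elementary abelian factors:
\begin{equation}\label{series}
F\ge F^2\ge D\ge Y\ge D^2\ge D'=K_0\ge K_1\ge\cdots\ge K_k=1.
\end{equation}
Fix one factor $V$. We shall span it by the values $|\tau|$ of \emph{terms} $\tau=(f,\mathbf i,\xi)$. Here $f$ belongs to a finite set, $\mathbf i=(i_1,\ldots,i_\ell)$ is a tuple of indices of fixed length, and $\xi$ is a monomial of $R$. The positions in $J(\tau)=\{i_1,\ldots,i_\ell\}$ are called \emph{marked}.

\emph{Module factors.} The first five factors are $R$-modules, with $A$ acting trivially on all but $D/Y$. Note that $Y/D^2=(D/D^2)T$ and that $T$ is generated by the $t_\pi$. By Lemma~\ref{freeD}, these five modules are therefore generated by the values on the free generators of the following words, respectively:
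\[
x_1;\qquad x_1^2,\ [x_1,x_2];\qquad \omega;\qquad r(\omega;x_4,x_5);\qquad \omega^2
\qquad(\omega\in\Omega).
\]
Let $f$ range over the relevant list, take $\ell=5$, allow every monomial $\xi=a^Ss_I$, and put $|\tau|=f(x_{i_1},\ldots,x_{i_5})\xi$. These values span $V$.

\emph{Pairing factors.} For $V=K_\nu/K_{\nu+1}$, let $f=(\omega,\omega')$ range over $\Omega\times\Omega$, take $\ell=\nu+6$, allow only the monomials $\xi=a^S$, and put
\[
|\tau|=\bigl\langle\omega(x_{i_1},x_{i_2},x_{i_3})\,s_{i_7}\cdots s_{i_\ell}\,\xi,\ \omega'(x_{i_4},x_{i_5},x_{i_6})\bigr\rangle .
\]

\begin{lemma}\label{support}
Let $X$ be a set of indices, let $g_1,\ldots,g_\ell\in F_X=\langle x_i:i\in X\rangle$, and let $e\in R$. In $K_\nu/K_{\nu+1}$, the element
\[
\bigl\langle\omega(g_1,g_2,g_3)\,s(g_7)\cdots s(g_\ell)\,e,\ \omega'(g_4,g_5,g_6)\bigr\rangle
\]
is a sum of values of terms $\tau$ with $J(\tau)\subseteq X$. The values of all terms span $K_\nu/K_{\nu+1}$.
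\end{lemma}
\begin{proof}
By Lemma~\ref{freeD} applied to $F_X$, both $\omega(g_1,g_2,g_3)$ and $\omega'(g_4,g_5,g_6)$ are $R$-linear combinations in $M$ of values of $\Omega$ on the generators of $F_X$. Each $s(g_j)$ is a sum of elements $s_i$ with $i\in X$. Expand, and move all coefficients to the first entry by \eqref{balance}. A monomial $a^Ss_I$ with $I\ne\emptyset$ in the resulting coefficient supplies an extra factor $s_i$, so it contributes an element of $K_{\nu+1}$. The same expansion, with $X$ the set of all indices, applies to every spanning element of $K_\nu$.
\end{proof}

\subsection{Leading terms}
Write a monomial as $\xi=\xi_1\xi_2\cdots$, where $\xi_i$ is $1$, $s_i$, $a_is_i$ or $a_i$. We say that its \emph{digit} $\beta_i$ at position $i$ is $0$, $1$, $2$ or $3$, respectively. Put $\|\xi\|=\sum\beta_i4^i$, and put $\|J\|=\sum_{j\in J}2^j$ for a finite set $J$. Order the possible $f$ arbitrarily, and well-order the terms lexicographically by
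\[
\bigl(\|J(\tau)\|,\ f,\ i_1,\ldots,i_\ell,\ \|\xi\|\bigr).
\]
A term $\tau$ is \emph{leading} for a subspace $U\le V$ if $U$ contains the sum of $|\tau|$ and the values of some smaller terms. If $U\le U'$ have the same leading terms, then $U=U'$. Otherwise write an element of $U'\setminus U$ as a sum of values of distinct terms, with the greatest term as small as possible; cancelling that term by an element of $U$ gives a contradiction.

To \emph{insert} the digit $\beta$ at $i$ in a term is to move all marks and digits at positions $\ge i$ one place to the right, and to put $\beta$, unmarked, at $i$. The \emph{pivot} of a term is its last unmarked position with digit $3$, if there is one. In a module factor every insertion is \emph{allowed}. In a pairing factor we allow $\beta=0$, and we allow $\beta=3$ if the term has a pivot at a position $\ge i$.

\begin{lemma}\label{insert}
Let $U\le V$ be invariant under all endomorphisms of $F$. An allowed insertion in a leading term of $U$ gives a leading term of $U$.
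\end{lemma}
\begin{proof}
Take an element $|\tau|+\sum|\rho|$ of $U$ with all $\rho<\tau$. The endomorphism that fixes $x_j$ for $j<i$ and sends $x_j$ to $x_{j+1}$ for $j\ge i$ inserts $0$ at $i$ in every term, and it preserves their order. This settles the case $\beta=0$. After applying it, we may assume that $i$ is unmarked and has digit $0$ in $\tau$ and in every $\rho$. For such a term $\rho$, let $\rho^+$ be obtained by changing this digit to $\beta$. Then $\rho<\rho^+$, and $\rho<\tau$ implies $\rho^+<\tau^+$. We must show that $\tau^+$ is leading.

In a module factor, $U$ is an $R$-submodule, since it is invariant under inner automorphisms. Multiply our element by $s_i$, $a_is_i$ or $a_i$, according to $\beta$. For $i\notin S$, Lemma~\ref{ring}(2) gives
\[
a^Sa_i=a^{S\cup\{i\}}\Bigl(1+\sum_{j\in S,\ j>i}s_is_j\Bigr).
\]
Thus each $|\rho|$ becomes $|\rho^+|$, plus values of terms obtained from $\rho^+$ by changing two digits $3$ to $2$. These terms are smaller than $\rho^+$. The same applies to $\tau$, so $\tau^+$ is leading.

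In a pairing factor, $\tau$ now has a pivot $j>i$. Apply the endomorphism $\psi$ that sends $x_j$ to $x_ix_j$ and fixes the other generators. The $a_l$ commute modulo the ideal generated by the $s_l$, so $\psi|\tau|=|\tau^+|$. Likewise, if $j\notin J(\rho)$, then $\psi|\rho|$ is $|\rho|$ or $|\rho^+|$, and both terms are smaller than $\tau^+$.

Suppose that $j\in J(\rho)$. Since $j\notin J(\tau)$ and $\rho<\tau$, the last position at which $J(\rho)$ and $J(\tau)$ differ belongs to $J(\tau)$ and exceeds $j$. As $i<j$, it follows that $\|J(\rho)\cup\{i\}\|<\|J(\tau)\|$. By Lemma~\ref{support}, $\psi|\rho|$ is a sum of values of terms whose marks lie in $J(\rho)\cup\{i\}$. These too are smaller than $\tau^+$.
\end{proof}

We use Higman's lemma \cite{Higman} in the following form: \emph{in any infinite sequence of finite strings over a finite alphabet, some string is a subsequence of a later one.}

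\begin{theorem}\label{specht}
Each variety $\W_k$ is Specht.
\end{theorem}
\begin{proof}
Suppose that $U_1<U_2<\cdots$ are subspaces of a factor $V$ of \eqref{series}, all invariant under the endomorphisms of $F$. Choose $\tau_n$ leading for $U_{n+1}$ but not for $U_n$. Encode a term by the string whose $j$th symbol records the digit at $j$, the set $\{l:i_l=j\}$, and whether $j$ is the pivot. End the string at the last position that is marked or has a nonzero digit.

The alphabet is finite. By Higman's lemma, applied to a suitable subsequence, there are $m<n$ such that $\tau_m$ and $\tau_n$ have the same $f$, both or neither have a pivot, and the string of $\tau_m$ is a subsequence of that of $\tau_n$. Each $l\le\ell$ is recorded exactly once in each string, and so is the pivot if there is one. Hence the omitted symbols of $\tau_n$ are unmarked, and every omitted digit $3$ precedes the pivot, which is not omitted. Thus $\tau_n$ arises from $\tau_m$ by allowed insertions. By Lemma~\ref{insert}, $\tau_n$ is leading for $U_{m+1}\le U_n$, a contradiction.

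An ascending chain of fully invariant subgroups of $F$ therefore induces a stationary chain in each of the finitely many factors of \eqref{series}, and so is stationary itself. Hence every subvariety of $\W_k$ is defined by finitely many identities together with \eqref{laws} and $b_k=1$.
\end{proof}

\section{Words on split extensions}\label{sec:split}
A \emph{model} is a group $N\rtimes A$ with a central subgroup $Z\le N$ such that $Z$ and $\overline N=N/Z$ are elementary abelian $2$-groups and $T$ annihilates $\overline N$. For example, $G_*$ is a model with $Z=Z_*$. In a model, the elements $z^2$ and $r(z;g,h)$ lie in $Z$ for $z\in N$. The pairing $\langle\bar z,\bar z'\rangle=[z,z']$ on the $R$-module $\overline N$ is bilinear and symmetric, and satisfies \eqref{balance}.

For $\mathbf g=(g_1,\ldots,g_m)\in A^m$, write $e\mapsto e(\mathbf g)$ for the homomorphisms $A_m\to A$ and $R_m\to R$ given by $a_i\mapsto g_i$. They commute with $\mu$.

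\begin{lemma}\label{collect}
Let $f(x_1,\ldots,x_m)$ be a word whose values in $G_*$ all lie in $Z_*$. There are $\epsilon_i,\epsilon_{ijl}\in\{0,1\}$ and $c_{ij}\in R_m$ such that, in every model and for all $g_i\in A$ and $z_i\in N$,
\begin{equation}\label{normal}
f(g_1z_1,\ldots,g_mz_m)=\prod_iz_i^{2\epsilon_i}\ \prod_i\prod_{j<l}r(z_i;g_j,g_l)^{\epsilon_{ijl}}\ \prod_{i\le j}\langle\bar z_ic_{ij}(\mathbf g),\bar z_j\rangle .
\end{equation}
\end{lemma}
\begin{proof}
The word $f$ is an identity of $A$. Moving the $g_i$ to the left therefore turns the left side into a product of factors $z_i^{\pm b(\mathbf g)}$ with $b\in A_m$, and the list of factors depends only on $f$. Let $p_i\in\F[A_m]$ be the sum of the elements $b$ attached to $z_i$. Evaluating in $G_*$ with $g_j=a_j$ for all $j$, $z_i=(1,0,0)$ and the other $z_j$ trivial shows that $p_i\in T$. By Lemma~\ref{ring}(1), $p_i$ is a sum of elements $t(a_j,a_l)b$ with $j<l\le m$ and $b\in A_m$.

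Form the product, over all $i$, of the corresponding elements $r(z_i;g_j,g_l)^{b(\mathbf g)}$, and write it out as a second list of conjugates of the $z_i$. Each pair $(i,b)$ occurs with the same parity in the two lists. So we can pass from one to the other by interchanging adjacent factors, changing signs, and inserting or deleting two equal adjacent factors. Each step contributes a central factor $z_i^2$ or
\[
\langle\bar z_ib(\mathbf g),\bar z_jb'(\mathbf g)\rangle=\langle\bar z_i\,(bb'^{-1})(\mathbf g),\bar z_j\rangle\qquad(i\le j).
\]
The steps can be chosen once for all models and all $g_i,z_i$. Finally, the conjugations of $r(z_i;g_j,g_l)$ may be dropped, since this element is central.
\end{proof}

\begin{lemma}\label{value}
With the notation of Lemma~\ref{collect}, put $e_{ij}=c_{ij}$ and $e_{ji}=\mu(c_{ij})$ for $i<j$, and
\[
e_{ii}=\epsilon_i+\sum_{j<l}\epsilon_{ijl}s_js_l+c_{ii}+\mu(c_{ii}).
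\]
Then $e_{ji}=\mu(e_{ij})$ for all $i,j$. In $G_*$, with $\bar z_i=(u_i,v_i)$, we have
\begin{equation}\label{quadratic}
f(g_1z_1,\ldots,g_mz_m)=\sum_{i,j}u_i\,e_{ij}(\mathbf g)\,\mu(v_j).
\end{equation}
\end{lemma}
\begin{proof}
Let $q_1,\ldots,q_4$ be the central involutions (possibly trivial) $g^2,h^2,g^2h^2,[g,h]$. Multiplying the four conjugates of $z=(u,v,c)$ gives $r(z;g,h)=u\bigl(\sum_{j<l}q_jq_l\bigr)\mu(v)$. In $R$ we have
\[
q_1q_2+q_1q_3+q_2q_3=q_1+q_2+q_3=q_4,
\]
so $\sum_{j<l}q_jq_l=q_4+q_4^2=s(g)s(h)$. Substitute this and \eqref{heis} in \eqref{normal}.
\end{proof}

\section{Identities of proper subvarieties}\label{sec:proper}
\begin{lemma}\label{ideal}
A nonzero ideal $\mathcal I$ of $R$ that is invariant under the endomorphisms of $A$ contains $s_1\cdots s_k$ for some $k$.
\end{lemma}
\begin{proof}
Take $0\ne e\in\mathcal I\cap R_m$. Among the monomials $a^Ss_I$ of $e$ choose one with $I$ minimal under inclusion, and multiply $e$ by all $s_i$ with $i\le m$ and $i\notin I$. We obtain
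\[
\sum_{S\in\Sigma}a^Ss_1\cdots s_m\in\mathcal I
\]
for a nonempty family $\Sigma$ of subsets of $\{1,\ldots,m\}$. Let $\theta_i$ send $a_i$ to $a_ia_{m+i}^2$ and fix the other generators. It fixes $\mathscr S$ pointwise. Hence $1+\theta_i$ multiplies $a^S\mathscr S$ by $s_{m+i}$ if $i\in S$, and annihilates it otherwise. Choose $S$ maximal in $\Sigma$ and apply $1+\theta_i$ for every $i\in S$. Only $a^Ss_1\cdots s_m\prod_{i\in S}s_{m+i}$ remains. Since $a^S$ is a unit, $s_1\cdots s_{2m}\in\mathcal I$.
\end{proof}

\begin{lemma}\label{centralizer}
The centralizer of $D(G_*)$ in $G_*$ is $Z_*$.
\end{lemma}
\begin{proof}
Let $gz$ centralize $D(G_*)$, where $g\in A_m$ and $\bar z=(u,v)$ with $u,v\in R_m$. Take $i>m$, so that multiplication by $s_i$ is injective on $R_m$. Squares are central in $G_*/D(G_*)$, so $D(G_*)$ contains $[(1,0,0),a_i^2]$ and $[(0,1,0),a_i^2]$. Modulo $Z_*$ these are $(s_i,0)$ and $(0,s_i)$. Thus $s_ig=s_i$, and $g=1$ by Lemma~\ref{ring}(3). Now \eqref{heis} gives $s_i\mu(v)=us_i=0$, so $z\in Z_*$.
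\end{proof}

\begin{proposition}\label{proper}
If $\mathcal X$ is a proper subvariety of $\U$, then $\mathcal X\subseteq\W_k$ for some $k$.
\end{proposition}
\begin{proof}
Let $f_0$ be an identity of $\mathcal X$ that fails in $G_*$. Put $f_{j+1}=[f_j,d_j]$, where $d_j$ is a copy of $\delta$ in new variables. In $G_*$ the values of $f_1$ lie in $N(R)$, those of $f_2$ lie in $Z_*$, and those of $f_3$ are trivial. Let $f(x_1,\ldots,x_m)$ be the last $f_j$ that fails in $G_*$. It is an identity of $\mathcal X$, and its values in $G_*$ lie in $Z_*$ by Lemma~\ref{centralizer}. So Lemma~\ref{value} applies, and some coefficient $e=e_{ij}$ is nonzero.

For $\alpha,\beta\in\{0,1\}$, obtain $f_{\alpha\beta}$ from $f$ by replacing $x_i$ by $x_id^\alpha$ and $x_j$ by $x_j(d')^\beta$. If $i=j$, replace $x_i$ by $x_id^\alpha(d')^\beta$. Evaluate in $G_*$, with $x_l=g_lz_l$, and let $(u,v)$ and $(u',v')$ be the images of $d$ and $d'$ in $N(R)/Z_*$. The replacements do not change $\mathbf g$. By \eqref{quadratic}, the product of the four values is
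\[
u\,e_{ij}(\mathbf g)\mu(v')+u'e_{ji}(\mathbf g)\mu(v)=\bigl\langle(u,v)\,e(\mathbf g),(u',v')\bigr\rangle .
\]
Choose group words $h_1,\ldots,h_q$ in $x_1,\ldots,x_m$ whose images in $R_m$ have sum $e$. We have shown that
\[
f_{00}f_{01}f_{10}f_{11}=[d^{h_1},d']\cdots[d^{h_q},d']
\]
is an identity of $\U$. In $\mathcal X$ the left side is trivial, and hence so is the right side.

Since $\mathcal X\subseteq\W$, Lemma~\ref{structure} applies to its members. Let $\mathcal I$ be the set of $e'\in R$ such that $\langle Me',M\rangle=0$ for every $G\in\mathcal X$ and every homomorphism $A\to G/D(G)$. The values of $\delta$ span $M$, so $e\in\mathcal I$. By \eqref{balance}, $\mathcal I$ is a two-sided ideal, and by its definition it is invariant under the endomorphisms of $A$. Lemma~\ref{ideal} gives $s_1\cdots s_k\in\mathcal I$ for some $k$. This says that $\mathcal X$ satisfies $b_k=1$.
\end{proof}

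\section{Absence of a finite basis}\label{sec:nonfinite}
For $n\ge2$ put $w_n=[x_1^4,[x_1,x_2^2,\ldots,x_n^2]]$.

\begin{lemma}\label{word}
Let $e_n=(1+a_1)s_1\cdots s_n\in R_n$. In every model,
\[
w_n(g_1z_1,\ldots,g_nz_n)=\langle\bar z_1e_n(\mathbf g),\bar z_1\rangle .
\]
In particular, $w_n=1$ is an identity of $\U$.
\end{lemma}
\begin{proof}
Put $x_i=g_iz_i$. The element $x_1^4$ lies in $N$ and has image $\bar z_1\sigma$ in $\overline N$, where
\[
\sigma=1+g_1+g_1^2+g_1^3=(1+g_1)s(g_1).
\]
Write $x_2^2=g_2^2z$ with $z\in N$. Since $g_2^2$ commutes with $g_1$, we have $[x_1,x_2^2]=(z^{g_1}z_1)^{-1}z_1^{g_2^2}z$. Each further commutator with $x_i^2$ multiplies the image in $\overline N$ by $s(g_i)$. So the second entry of $w_n$ has image
\[
\bigl(\bar z_1s(g_2)+\bar z(1+g_1)\bigr)s(g_3)\cdots s(g_n).
\]
Pair this with $\bar z_1\sigma$ and use \eqref{balance}. The part involving $\bar z$ vanishes because $\sigma(1+g_1^{-1})=0$. The other part is the stated value.

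The element $e_n$ is fixed by $\mu$, because $1+a_1+a_1^2+a_1^3$ and the central elements $s_i$ are. In $G_*$, formula \eqref{heis} gives $\langle(u,v)e,(u,v)\rangle=u(e+\mu(e))\mu(v)$, which is zero for $e=e_n(\mathbf g)$.
\end{proof}

Fix $n\ge5$. For $e\in R$, let $\lambda(e)\in\F$ be the coefficient of $s_1\cdots s_n$ in the monomial basis. By Lemma~\ref{ring}(4), $\lambda\circ\mu=\lambda$. We also regard $\lambda$ as a functional on $\F[A]$ that vanishes on $T$.

\begin{lemma}\label{witness}
There is a model $H_n$ with $Z=\F$, $\overline N=R$ and $\langle u,v\rangle=\lambda(u\mu(v))$.
\end{lemma}
\begin{proof}
Let $\widetilde N$ be the group presented by a central involution $\zeta$ and involutions $z_g$, $g\in A$, with the relations
\[
[z_g,z_h]=\zeta^{\lambda(gh^{-1})}.
\]
We have $\lambda(gh^{-1})=\lambda(hg^{-1})$ and $\lambda(1)=0$, so $\zeta\ne1$. To see this, order $A$ linearly and realize the relations in the extension of $\F[A]$ by $\F$ whose bilinear cocycle is $\lambda(gh^{-1})$ on pairs $g>h$ and zero on other pairs. The group $A$ acts on $\widetilde N$ by $z_g^a=z_{ga}$ and fixes $\zeta$. The quotient $\widetilde N/\langle\zeta\rangle$ is the regular module $\F[A]$, with commutator pairing $\lambda(u\mu(v))$. In particular, the preimage of $T$ is central in $\widetilde N$.

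For $\pi=\{i<j\}$ put $\rho_\pi=r(z_1;a_i,a_j)$, where $z_1$ is the generator indexed by $1\in A$. Its image in $\F[A]$ is $t_\pi$. Let $E$ be generated by the $A$-conjugates of all $\rho_\pi$. Then $E$ is central in $\widetilde N$ and maps onto $T$. We claim that $\zeta\notin E$.

Given two pairs $\pi,\pi'$, let $B\le A$ be generated by the $a_i$ with $i\in\pi\cup\pi'$. There are at most four such indices, so $\lambda$ vanishes on $B$. The $z_g$ with $g\in B$ therefore commute, and they generate a $B$-invariant subgroup that maps isomorphically onto $\F[B]$. Computing in this subgroup, we find that $\rho_\pi^2=1$ and, in module notation,
\[
\rho_\pi t_{\pi'}=\rho_{\pi'}t_\pi,\qquad \rho_\pi t_\pi=0.
\]
Thus $E$ is an $\F[A]$-module, spanned by the elements $\rho_\pi t_La^Ss_I$. Such an element is zero if $\pi\in L$, and otherwise depends only on $L\cup\{\pi\}$, $S$ and $I$. So $E$ has a spanning set that maps bijectively onto the basis of $T$ in Lemma~\ref{ring}(1). Hence $E\to T$ is an isomorphism, which proves the claim. Take $H_n=(\widetilde N/E)\rtimes A$, with $Z$ the image of $\langle\zeta\rangle$.
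\end{proof}

\begin{theorem}\label{nonfinite}
For $n\ge5$, the group $H_n$ satisfies every identity of $\U$ in fewer than $n$ variables, but does not satisfy $w_n=1$. Consequently $\U$ has no finite basis.
\end{theorem}
\begin{proof}
In Lemma~\ref{word} take $g_i=a_i$ and $\bar z_1=1$. The value of $w_n$ is $\lambda(e_n)$, which is nonzero.

Now let $f(x_1,\ldots,x_m)=1$ be an identity of $\U$ with $m<n$. Taking $g_l=a_l$ for all $l$, $u_i=v_j=1$ and all other coordinates zero in \eqref{quadratic} shows that every $e_{ij}$ vanishes. Hence $c_{ij}=0$ for $i<j$. By Lemma~\ref{ring}(4), the equation $e_{ii}=0$ gives $\epsilon_i=\epsilon_{ijl}=0$ and $c_{ii}=\mu(c_{ii})$. By \eqref{normal}, it remains to show that $\langle u\,c(\mathbf g),u\rangle=0$ in $H_n$ whenever $u\in R$ and $c\in R_m$ is fixed by $\mu$.

Write $c=p+e+\mu(e)$ as in Lemma~\ref{ring}(4). The contributions of $e$ and $\mu(e)$ cancel, by \eqref{balance} and symmetry of the pairing. Write $u=h_1+\cdots+h_q$ with $h_j\in A$. Since $p(\mathbf g)$ is central and fixed by $\mu$, the terms $(j,l)$ and $(l,j)$ with $j\ne l$ cancel in the sum
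\[
\langle u\,p(\mathbf g),u\rangle=\sum_{j,l}\lambda\bigl(h_j\,p(\mathbf g)\,h_l^{-1}\bigr)=q\,\lambda(p(\mathbf g)).
\]
Now $p$ has degree at most $m$ in $s_1,\ldots,s_m$, and each $s(g_i)$ is a linear form in the $s_j$. So $p(\mathbf g)$ has degree at most $m<n$, and $\lambda(p(\mathbf g))=0$. Thus $f=1$ holds in $H_n$.

A finite basis of $\U$ would therefore hold in $H_n$ for all large $n$. Then $H_n\in\U$, although $H_n$ violates the identity $w_n=1$ of $\U$.
\end{proof}

\section{The theorem of Gao and Zhou}\label{sec:mainproof}
\begin{theorem}\label{main}
The group $G_*=N(R)\rtimes A$ of Section~\ref{sec:construction} is countable, and $\U=\var(G_*)$ is a locally finite limit variety of groups with
\[
\U\subseteq\mathfrak B_4\mathfrak B_2.
\]
In particular, $\U$ satisfies $x^8=1$.
\end{theorem}
\begin{proof}
Both $A$ and $R$ are countable, and hence so is $G_*$. An element of $G_*^2$ has the form $qz$ with $q\in A^2$ and $z=(u,v,c)$. Its square $z^qz$ has image $(u(1+q),v(1+q))$ modulo $Z_*$. By \eqref{heis}, its fourth power is $u(1+q)^2\mu(v)=0$. Thus $\U\subseteq\mathfrak B_4\mathfrak B_2$. Since $G_*$ is soluble, every member of $\U$ is soluble and of exponent dividing eight. A finitely generated soluble group of finite exponent is finite, so $\U$ is locally finite.

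By Theorem~\ref{nonfinite}, $\U$ is not finitely based. By Proposition~\ref{proper}, each proper subvariety of $\U$ lies in some $\W_k$, and so it is finitely based by Theorem~\ref{specht}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cohen}
D. E. Cohen,
On the laws of a metabelian variety,
\textit{J. Algebra} \textbf{5} (1967) 267--273.

\bibitem{GR}
Z. Gao and M. Ren,
Explicit limit varieties of groups of exponent $p^2$,
preprint (2026), arXiv:2612.11108.

\bibitem{GZ}
Z. Gao and Y. Zhou,
An explicit construction of a limit variety of groups,
preprint (2026), arXiv:2610.17086.

\bibitem{GK99}
C. K. Gupta and A. N. Krasilnikov,
A solution of a problem of Plotkin and Vovsi and an application to varieties of groups,
\textit{J. Austral. Math. Soc. (Series A)} \textbf{67} (1999) 329--355.

\bibitem{GK01}
C. K. Gupta and A. N. Krasilnikov,
A just non-finitely-based variety of bigroups,
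\textit{Comm. Algebra} \textbf{29} (2001) 4011--4046.

\bibitem{Higman}
G. Higman,
Ordering by divisibility in abstract algebras,
\textit{Proc. London Math. Soc. (3)} \textbf{2} (1952) 326--336.

\bibitem{K03}
A. N. Krasilnikov,
A non-finitely based variety of centre-by-abelian-by-nilpotent groups of exponent 8,
\textit{J. London Math. Soc.} \textbf{68} (2003) 371--382.

\end{thebibliography}
\end{document}
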